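\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\qc{\mathrm{qc}}
\newcommand\Id{\mathrm{Id}}
\newcommand\dist{\mathop{\mathrm{dist}}}
\newcommand\eps{\varepsilon}
\newcommand\calT{\mathcal{T}}
\newcommand\weakto{\rightharpoonup}
\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{(\theenumi)}

\begin{document}
\begin{center}
{\LARGE A short proof of the relaxation theorem\\[2mm]
for elastic energies with a determinant constraint\\[5mm]}
{Claude. Autonomous unpublished manuscript}\\[5mm]
\begin{minipage}[c]{0.8\textwidth}\small
Conti and Dolzmann proved that $\int W^\qc(Du)\,dx$ bounds from above the
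relaxation of $\int W(Du)\,dx$ under either of the constraints $\det Du>0$ and
$\det Du=1$, with equality if $W^\qc$ is polyconvex and the growth exponent is
at least the dimension. We give a short proof, which is the same for both
constraints. Each element of the recovery sequence is built in one step, on a
suitably translated cubic grid, and its energy is controlled by the continuity
of translations in $L^1$.
\end{minipage}
\end{center}

\section{Introduction}

The effective behavior of a nonconvex variational problem is described by its
relaxation. For a continuous integrand $W$ with $p$-growth, the relaxation of
$I$ is $I^*$, where
\begin{equation}\label{eqI}
  I[u]=\int_\Omega W(Du)\,dx\,,\qquad I^*[u]=\int_\Omega W^\qc(Du)\,dx
\end{equation}
and $W^\qc$ is the quasiconvex envelope of $W$, see
\cite{Morrey,AcerbiFusco,Dacorogna}. The usual proof of the upper bound starts
from a piecewise affine approximation of $u$. In nonlinear elasticity $W$ is
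finite only where $\det Du>0$, or where $\det Du=1$ \cite{Ball1977}, and the
standard approximations violate these constraints.

Conti and Dolzmann \cite{CD} overcame this obstacle by composing $u$ from the
right with Lipschitz test maps. They work in a small ball around a Lebesgue
point of $Du$, translate the test map to make the energy of the composition
finite, and estimate this energy separately on a good set and on two error
sets. The local modifications are then assembled by an iterated Vitali
covering. The argument relies on Ball's results on global invertibility
\cite{Ball1981} and on the continuity of $W^\qc$, which is taken from
\cite{Fonseca} for $\det Du>0$ and is derived from the construction in
\cite{Conti} for $\det Du=1$. The theorem was later extended to integrands
depending on $x$ and $u$ \cite{CicaleseFusco} and to models of nematic
elastomers \cite{MoraCorralOliva,ScillaStroffolini}; an upper bound for
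incompressible homogenization is given in \cite{RufSchaffner}. As far as we
know, the existing proofs of the theorem all follow the scheme of \cite{CD}.

In this paper we give a simpler proof. We keep two ideas of \cite{CD}: the
composition with a test map, and the use of Fubini's theorem to select a
translation. The difference is that we translate a whole grid of cubes at once,
and in each cube take the best of finitely many test maps. The energy, averaged
over the position of the grid, is then given by an exact formula in which one
can pass to the limit directly. There are no Lebesgue points, error sets or
iterations, and we use neither invertibility of the test maps nor continuity of
$W^\qc$. The whole construction is contained in Section~\ref{secconstr}.

The remaining ingredients are classical. Selecting a grid by averaging is
familiar from the deformation theorem of Federer and Fleming
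\cite{FedererFleming}. The chain rule for almost every translate of a Lipschitz
map is due to White \cite{White}, see also \cite{BrezisLi,BPVS} and
\cite[Lemma A.2]{CD}; we include a short proof. For the lower bound we use
polyconvexity, as in \cite{Ball1977,CD}, together with Serrin's mollification
argument \cite{Serrin}, which replaces the appeal to M\"uller's theorem
\cite{Mueller} in \cite{CD}.

Notation: Throughout, $n\ge2$, $\Omega\subset\R^n$ is open and bounded,
$Q=(0,1)^n$, and $B_1$ is the unit ball. The letter $G$ stands for one of the
two groups
\begin{equation*}
  \R^{n\times n}_+=\{F:\det F>0\}\,,\qquad \Sigma=\{F:\det F=1\}\,.
\end{equation*}
A function $W\in C^0(G,[0,\infty))$ is always extended by $\infty$ to
$\R^{n\times n}\setminus G$, and as in \cite{CD} we set
\begin{equation}\label{eqWqc}
  W^\qc(F)=\inf\Big\{\fint_{B_1}W(D\varphi)\,dx:\
  \varphi\in W^{1,\infty}(B_1;\R^n),\ \varphi(x)=Fx\text{ on }\partial B_1\Big\}.
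\end{equation}
For each such $\varphi$ the averages of $D\varphi$ and $\det D\varphi$ are $F$
and $\det F$. In particular $W^\qc=\infty$ outside $G$. In the situations
considered here $W^\qc$ is a Borel function, see Lemma~\ref{lemtest}. Again as
in \cite{CD}, we call $W^\qc$ polyconvex if $W^\qc(F)=g(M(F))$ for all
$F\in\R^{n\times n}$, where $M(F)$ is the vector of the minors of $F$ and $g$
is convex and lower semicontinuous with values in $[0,\infty]$.

Besides basic measure theory and the Poincar\'e and Rellich theorems, we use
the following textbook facts.
\begin{itemize}
\item[(a)] If $S:\R^d\to\R^d$ is bilipschitz, $A\subset\R^d$ is open and
  $v\in W^{1,p}(A)$, then $v\circ S\in W^{1,p}(S^{-1}(A))$ and
  $D(v\circ S)=(Dv\circ S)DS$ almost everywhere \cite[Th.~2.2.2]{Ziemer}.
\item[(b)] If $U,V\subset\R^n$ are open and $Z\in W^{1,p}(U\times V)$, then for
  almost all $a\in U$ the function $Z(a,\cdot)$ is in $W^{1,p}(V)$ and has
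  gradient $D_yZ(a,\cdot)$. This is Fubini's theorem combined with absolute
  continuity on lines \cite[Th.~2.1.4]{Ziemer}.
\item[(c)] If $p\ge n$ and $u_j\weakto u$ in $W^{1,p}(\Omega;\R^n)$, then
  $M(Du_j)\to M(Du)$ in the sense of distributions
  \cite[Th.~8.20]{Dacorogna}.
\end{itemize}

\section{Main results}

\subsection{Orientation-preserving energies}

The following two statements are Theorems 2.1 and 2.2 of \cite{CD}; we compare
the formulations in Remark~\ref{remcompare}. We begin with the upper bound.

\begin{theorem}\label{thupper}
Let $p\ge1$ and $c>0$. Assume that $W\in C^0(\R^{n\times n}_+,[0,\infty))$
satisfies
\begin{equation}\label{eqgrowth}
  \frac1c|F|^p+\frac1c\theta(\det F)-c\le W(F)\le c|F|^p+c\,\theta(\det F)+c
\end{equation}
on $\R^{n\times n}_+$, for a convex function $\theta:(0,\infty)\to[0,\infty)$
with
\begin{equation}\label{eqtheta}
  \theta(st)\le c(1+\theta(s))(1+\theta(t))\qquad\text{for all }s,t>0\,.
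\end{equation}
Then for every $u\in W^{1,p}(\Omega;\R^n)$ there are maps
$u_j\in u+W^{1,p}_0(\Omega;\R^n)$, bounded in $W^{1,p}$, such that $u_j\to u$
in $L^p$ and
\begin{equation*}
  \limsup_{j\to\infty}I[u_j]\le I^*[u]\,.
\end{equation*}
In particular, $u_j\weakto u$ in $W^{1,p}$ if $p>1$.
\end{theorem}

\begin{proof}
We may assume $I^*[u]<\infty$, since otherwise we can take $u_j=u$. Jensen's
inequality, applied in \eqref{eqWqc} to the lower bound in \eqref{eqgrowth},
gives
\begin{equation}\label{eqjensen}
  W^\qc(F)\ge\frac1c|F|^p+\frac1c\theta(\det F)-c\qquad\text{for }F\in G\,.
\end{equation}
Hence $W\le C(1+W^\qc)$ and $I[u]<\infty$. On $G$ the function $1+W(F)$ is
comparable to $1+|F|^p+\theta(\det F)$. Therefore \eqref{eqtheta} and
$|FH|\le|F||H|$ yield a constant $c_W$ with
\begin{equation}\label{eqsub}
  W(FH)\le c_W(1+W(F))(1+W(H))\qquad\text{for all }F,H\in G\,.
\end{equation}
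Lemma~\ref{lemrecovery} below, with $\eta=1/j$, now provides
$u_j\in u+W^{1,p}_0$ such that
\begin{equation*}
  I[u_j]\le I^*[u]+\frac1j\,,\qquad
  \|u_j-u\|_{L^p}\le\frac1j\|Du_j-Du\|_{L^p}\,.
\end{equation*}
By the first inequality and \eqref{eqgrowth} the gradients $Du_j$ are bounded
in $L^p$, and by the second $u_j\to u$ in $L^p$.
\end{proof}

For $p\ge n$ polyconvexity supplies the matching lower bound.

\begin{theorem}\label{threlax}
Let $W$ be as in Theorem~\ref{thupper}, with $p\ge n$, and assume that $W^\qc$
is polyconvex. Let $\Omega$ be connected and Lipschitz, and let
$f\in C^0(\R^n)$ satisfy $|f(t)|\le c(1+|t|^q)$ with $0\le q<p$. On
\begin{equation*}
  X=\{u\in W^{1,p}(\Omega;\R^n): Du\in G\text{ a.e.}\}\,,
\end{equation*}
where $G=\R^{n\times n}_+$, define
\begin{equation*}
  E[u]=I[u]+\int_\Omega f(u)\,dx\,,\qquad
  E^*[u]=I^*[u]+\int_\Omega f(u)\,dx\,,
\end{equation*}
and set $E=E^*=\infty$ on $L^1(\Omega;\R^n)\setminus X$.
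\begin{enumerate}
\item For every $u\in L^1(\Omega;\R^n)$,
  \begin{equation*}
    E^*[u]=\inf\{\liminf_{j\to\infty}E[u_j]: u_j\to u\text{ in }L^1\}\,.
  \end{equation*}
\item Let $\Gamma_D\subset\partial\Omega$ be relatively open and $u_0\in X$.
  Then (i) remains true if $X$ is replaced by
  $\widetilde X=\{u\in X:u=u_0\text{ on }\Gamma_D\}$.
\item If $\Gamma_D\ne\emptyset$, then $E^*$ attains its minimum on
  $\widetilde X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $E^*[u]<\infty$. The maps $u_j$ of Theorem~\ref{thupper} have the
same trace as $u$, and they belong to $X$ as soon as $I[u_j]<\infty$. Since
$\int_\Omega f(u)\,dx$ is continuous on $L^p$, we obtain the upper bound in (i)
and (ii).

Next consider $u_j\in X$ with $\sup_jE^*[u_j]<\infty$, and assume either that
$u_j$ converges in $L^1$, or that $u_j\in\widetilde X$ and
$\Gamma_D\neq\emptyset$. In both cases
$\|u_j\|_{L^p}\le C(1+\|Du_j\|_{L^p})$ by Poincar\'e's inequality, while
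\eqref{eqjensen} gives $\|Du_j\|_{L^p}^p\le C(1+\|u_j\|_{L^p}^q)$. As $q<p$,
the sequence is bounded in $W^{1,p}$. We pass to a subsequence which realizes
$\liminf_jE^*[u_j]$ and converges to some $u$, weakly in $W^{1,p}$ and strongly
in $L^p$. The boundary condition, if present, and the term with $f$ pass to the
limit.

Write $W^\qc=g\circ M$, fix an open set $U\subset\subset\Omega$, and let
$\rho_\delta$ be a standard mollifier with $\delta<\dist(U,\partial\Omega)$.
By (c), the lower semicontinuity of $g$ and Jensen's inequality, at every point
of $U$ we have
\begin{equation*}
  g(\rho_\delta*M(Du))\le\liminf_{j\to\infty}g(\rho_\delta*M(Du_j))
  \le\liminf_{j\to\infty}\rho_\delta*W^\qc(Du_j)\,.
\end{equation*}
Fatou's lemma gives $\int_Ug(\rho_\delta*M(Du))\,dx\le\liminf_jI^*[u_j]$. We
let $\delta\to0$, using Fatou's lemma and the lower semicontinuity of $g$ once
more, and then $U\uparrow\Omega$. This shows
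$I^*[u]\le\liminf_jI^*[u_j]<\infty$. In particular $Du\in G$ almost everywhere,
so that $u\in X$ and $E^*[u]\le\liminf_jE^*[u_j]$.

Since $E^*\le E$, this proves the lower bound in (i) and (ii). Applied to a
minimizing sequence it proves (iii), unless $E^*\equiv\infty$ on
$\widetilde X$, in which case $u_0$ is a minimizer.
\end{proof}

\begin{remark}\label{remcompare}
\begin{enumerate}
\item In \cite{CD} the convergence in Theorem~\ref{thupper} is called weak also
  for $p=1$. The proof given there yields boundedness in $W^{1,1}$ and
  convergence in $L^1$, as ours does. The statement has to be read in this way:
  with the weak topology of $W^{1,1}$ it is false, although $I^*$ still bounds
  the relaxation in that topology. Both facts are proven in
  Appendix~\ref{secapp}.
\item The condition $\Gamma_D\ne\emptyset$ in Theorem~\ref{threlax}(iii) is
  implicit in \cite{CD}. Without it, for $f(t)=t_1$, one can lower $E^*$ at
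  will by adding constants to $u$.
\item We did not use the assumptions, made in \cite{CD}, that $\Omega$ is
  Lipschitz in Theorem~\ref{thupper} and that $\theta(t)\to\infty$ as $t\to0$
  in Theorem~\ref{threlax}.
\item Lemma~\ref{lemrecovery} requires only \eqref{eqsub} and $I[u]<\infty$.
  Thus the same proof gives Theorem~\ref{thupper}, with $p=1$, for the
  integrands of \cite[Remark 2.3]{CD}, which satisfy \eqref{eqsub} and
  $|F|/c-c\le W(F)\le cW^\qc(F)+c$.
\end{enumerate}
\end{remark}

\subsection{Incompressible energies}

The constraint $\det Du=1$, treated in \cite[Theorems 2.4 and 2.5]{CD}, needs
no separate construction.

\begin{theorem}\label{thincompr}
Assume that $W\in C^0(\Sigma,[0,\infty))$ satisfies
$|F|^p/c-c\le W(F)\le c|F|^p+c$ on $\Sigma$, with $p\ge1$ and $c>0$. Then the
conclusion of Theorem~\ref{thupper} holds. If $p\ge n$ and $W^\qc$ is
polyconvex, then Theorem~\ref{threlax} holds as well, with $G=\Sigma$.
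\end{theorem}

\begin{proof}
The two proofs above apply verbatim with $G=\Sigma$ and $\theta=0$.
\end{proof}

\subsection{Idea of the proof}

Let $\psi$ be a Lipschitz map which is the identity outside $Q$. We replace $u$
on the cube $a+\eps Q$ by the map $a+\eps y\mapsto u(a+\eps\psi(y))$. This
preserves the boundary values, and also the constraint if $D\psi\in G$. The
new energy per unit volume is
\begin{equation*}
  e_\eps(a)=\int_QW\big(Du(a+\eps\psi(y))\,D\psi(y)\big)\,dy\,.
\end{equation*}
For fixed $a$ this integral is hard to estimate, and it may be infinite. For
fixed $y$, however, the integrand is just a translate of the $L^1$ function
$a\mapsto W(Du(a)D\psi(y))$. Hence $e_\eps$ converges in $L^1$ to
$\int_QW(Du\,D\psi(y))\,dy$, and the infimum of this expression over $\psi$ is
$W^\qc(Du)$. Convergence in $L^1$ is exactly what we need, because a Riemann
sum of $e_\eps$, averaged over the position of the grid, is the integral of
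$e_\eps$.

\section{Construction of the recovery sequence}\label{secconstr}

In this section $G$ is either of the two groups, $1\le p<\infty$, and we assume
only that $W\in C^0(G,[0,\infty))$ satisfies \eqref{eqsub}.

\subsection{Local construction}

Let $\calT$ be the set of Lipschitz maps $\psi:\R^n\to\R^n$ with $\psi(y)=y$
outside $Q$ and $\int_QW(D\psi)\,dy<\infty$. For $\psi\in\calT$ we have
$D\psi\in G$ almost everywhere, and we define
\begin{equation*}
  W_\psi(F)=\int_QW(FD\psi)\,dy\,,\qquad F\in G\,.
\end{equation*}
We first show that countably many test maps suffice.

\begin{lemma}\label{lemtest}
There are $\psi_0,\psi_1,\ldots\in\calT$, with $\psi_0$ the identity, such that
$W^\qc=\inf_kW_{\psi_k}$ on $G$.
\end{lemma}

\begin{proof}
As is well known, $B_1$ can be replaced by $Q$ in \eqref{eqWqc}. Indeed, each
of the two sets is, up to a null set, a countable disjoint union of scaled
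translates of the other, and placing rescaled copies of $\varphi(x)-Fx$ on
these preserves the Lipschitz constant and the average energy. For $F\in G$ we
write the competitors on $Q$ as $\varphi=F\psi$. By \eqref{eqsub}, applied with
$F$ and with $F^{-1}$, $\varphi$ has finite energy if and only if
$\psi\in\calT$. Thus $W^\qc=\inf_{\psi\in\calT}W_\psi$ on $G$.

Each $W_\psi$ is continuous on $G$, by \eqref{eqsub} and dominated convergence.
For every rational $t$ the set $\{W^\qc<t\}$ is therefore the union of the
relatively open sets $\{W_\psi<t\}\subset G$, and by Lindel\"of's theorem it is
the union of countably many of them. We collect the corresponding maps $\psi$
for all rational $t$ and add the identity.
\end{proof}

\begin{lemma}\label{lemlocal}
Let $u\in W^{1,p}(\Omega;\R^n)$ with $I[u]<\infty$, let $\psi\in\calT$, and let
$U\subset\subset\Omega$ be open. For small $\eps>0$ and $a\in U$ define $z_a$
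on the cube $a+\eps Q\subset\Omega$ by
\begin{equation*}
  z_a(a+\eps y)=u(a+\eps\psi(y))\,,\qquad y\in Q\,.
\end{equation*}
Then, for each small $\eps$, we have $z_a-u\in W^{1,p}_0(a+\eps Q;\R^n)$ for
almost all $a\in U$. The function
\begin{equation*}
  e_\eps(a)=\fint_{a+\eps Q}W(Dz_a)\,dx
\end{equation*}
belongs to $L^1(U)$, and $e_\eps\to W_\psi(Du)$ in $L^1(U)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
We fix Borel representatives of $u$, $Du$ and $D\psi$, the last two with values
in $G$. Let $Q'=(-1,2)^n$, and let $\eps$ be so small that
$\eps(|y|+|\psi(y)|)<\dist(U,\partial\Omega)$ for all $y\in Q'$.

The shear $S(a,y)=(a+\eps\psi(y),y)$ is a bilipschitz map of $\R^{2n}$, with
inverse $(b,y)\mapsto(b-\eps\psi(y),y)$, and it maps $U\times Q'$ into
$\Omega\times Q'$. We compose it with $(b,y)\mapsto u(b)$. By (a), the map
$Z(a,y)=u(a+\eps\psi(y))$ belongs to $W^{1,p}(U\times Q';\R^n)$. By (a) and
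(b), for almost all $a\in U$ the map $Z(a,\cdot)$ belongs to
$W^{1,p}(Q';\R^n)$ and has gradient $\eps Du(a+\eps\psi)D\psi$. Since
$Z(a,y)=u(a+\eps y)$ for $y\in Q'\setminus Q$, we obtain
$z_a-u\in W^{1,p}_0(a+\eps Q;\R^n)$ and
\begin{equation*}
  e_\eps(a)=\int_Qh_y(a+\eps\psi(y))\,dy\,,\qquad\text{where }
  h_y(b)=W(Du(b)D\psi(y))\,.
\end{equation*}

We extend $h_y$ by zero outside $\Omega$. It is a Borel function of $(b,y)$,
and by \eqref{eqsub}
\begin{equation}\label{eqdom}
  \|h_y\|_{L^1(\R^n)}\le c_W\,(|\Omega|+I[u])\,(1+W(D\psi(y)))\,.
\end{equation}
The right-hand side is integrable over $y\in Q$, hence $e_\eps\in L^1(U)$.
Since $W_\psi(Du(a))=\int_Qh_y(a)\,dy$, Fubini's theorem gives
\begin{equation*}
  \|e_\eps-W_\psi(Du)\|_{L^1(U)}\le
  \int_Q\|h_y(\cdot+\eps\psi(y))-h_y\|_{L^1(\R^n)}\,dy\,.
\end{equation*}
For each $y$ the integrand tends to zero, because translations are continuous
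in $L^1$, and it is at most $2\|h_y\|_{L^1(\R^n)}$. We conclude by
\eqref{eqdom} and dominated convergence.
\end{proof}

\subsection{Upper bound}

\begin{lemma}[Recovery sequence]\label{lemrecovery}
Let $u\in W^{1,p}(\Omega;\R^n)$ with $I[u]<\infty$, and let $\eta>0$. Then
there is $w\in u+W^{1,p}_0(\Omega;\R^n)$ such that
\begin{equation*}
  I[w]\le I^*[u]+\eta\qquad\text{and}\qquad
  \|w-u\|_{L^p}\le\eta\,\|Dw-Du\|_{L^p}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\psi_k$ be as in Lemma~\ref{lemtest}. On $G$ we have $W_{\psi_0}=W$, and
the nonnegative functions $W-\min_{k\le N}W_{\psi_k}$ increase to $W-W^\qc$ as
$N\to\infty$. By monotone convergence there are $N$ and an open set
$U\subset\subset\Omega$ with
\begin{equation}\label{eqNU}
  \int_U\Big(W(Du)-\min_{k\le N}W_{\psi_k}(Du)\Big)\,dx>I[u]-I^*[u]-\eta\,.
\end{equation}

Let $z^k_a$ and $e^k_\eps$ be given by Lemma~\ref{lemlocal} for $\psi=\psi_k$,
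$0\le k\le N$. Since $z_a^0=u$, the function
\begin{equation*}
  d_\eps(a)=e^0_\eps(a)-\min_{k\le N}e^k_\eps(a)
\end{equation*}
is the energy per unit volume that we save on $a+\eps Q$ by using the best of
these test maps. By Lemma~\ref{lemlocal}, $d_\eps$ converges in $L^1(U)$ to the
integrand in \eqref{eqNU}. We can therefore fix $\eps\in(0,\eta)$ with
$\int_Ud_\eps\,da>I[u]-I^*[u]-\eta$.

For $s\in\eps Q$ consider the finite set $\Lambda_s=U\cap(s+\eps\Z^n)$. Then
\begin{equation*}
  \fint_{\eps Q}\Big(\eps^n\sum_{a\in\Lambda_s}d_\eps(a)\Big)\,ds
  =\int_Ud_\eps\,da\,.
\end{equation*}
Moreover, for almost all $s$ the set $\Lambda_s$ avoids the null set of those
$a$ for which, for some $k\le N$, either $z^k_a-u\notin W^{1,p}_0$ or
$e^k_\eps(a)=\infty$. Hence we can choose $s$ with this property and with
\begin{equation*}
  \eps^n\sum_{a\in\Lambda_s}d_\eps(a)>I[u]-I^*[u]-\eta\,.
\end{equation*}

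The cubes $a+\eps Q$, $a\in\Lambda_s$, are disjoint and contained in $\Omega$.
On each of them we set $w=z^k_a$, with an index $k\le N$ which minimizes
$e^k_\eps(a)$, and elsewhere we set $w=u$. Then
$w-u\in W^{1,p}_0(\Omega;\R^n)$ and
\begin{equation*}
  I[w]=I[u]-\eps^n\sum_{a\in\Lambda_s}d_\eps(a)<I^*[u]+\eta\,.
\end{equation*}
Finally, $w-u$ has zero boundary values on each cube, so that Poincar\'e's
inequality gives $\|w-u\|_{L^p}\le\eps\|Dw-Du\|_{L^p}$.
\end{proof}

\appendix
\section{Weak convergence in the case $p=1$}\label{secapp}

This appendix justifies Remark~\ref{remcompare}(i) and is not used elsewhere.
We first show that $I^*$ is an upper bound for the relaxation of $I$ in the
weak topology of $W^{1,1}$.

\begin{lemma}\label{lemweak}
Let $W$ be as in Theorem~\ref{thupper} or~\ref{thincompr}, with $p=1$. For
every $u\in W^{1,1}(\Omega;\R^n)$ and $\eta>0$ there are
$u_j\in u+W^{1,1}_0(\Omega;\R^n)$ with $u_j\weakto u$ in $W^{1,1}$ and
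$\limsup_jI[u_j]\le I^*[u]+\eta$.
\end{lemma}

\begin{proof}
As before we may assume $I[u]<\infty$. We add to $W$ a small superlinear term
of de la Vall\'ee Poussin type. Set $\omega_r(t)=\min\{1,\log(1+t)/r\}$, and
choose $r_i\ge2^i$ so large that $\int_\Omega|Du|\,\omega_{r_i}(|Du|)\,dx\le2^{-i}$.
The function $\omega=\sum_{i\ge1}\omega_{r_i}$ is continuous, nondecreasing and
unbounded, and $\omega(st)\le\omega(s)+\omega(t)$. Therefore
$\Phi(F)=|F|\,\omega(|F|)$ is superlinear, $\Phi(Du)\in L^1(\Omega)$, and
\begin{equation*}
  \Phi(FH)\le|H|\Phi(F)+|F|\Phi(H)\,.
\end{equation*}
Since $|F|\le C(1+W(F))$, the integrand $V_\delta=W+\delta\Phi$ satisfies
\eqref{eqsub} for every $\delta>0$.

The competitors in \eqref{eqWqc} have bounded gradients, hence
$V_\delta^\qc\downarrow W^\qc$ pointwise as $\delta\downarrow0$. As
$V_1(Du)\in L^1(\Omega)$, we can fix $\delta>0$ with
$\int_\Omega V_\delta^\qc(Du)\,dx\le I^*[u]+\eta$. Lemma~\ref{lemrecovery},
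applied to $V_\delta$, gives $u_j\in u+W^{1,1}_0$ with
\begin{equation*}
  I[u_j]+\delta\int_\Omega\Phi(Du_j)\,dx\le I^*[u]+\eta+\frac1j
\end{equation*}
and, as in the proof of Theorem~\ref{thupper}, $u_j\to u$ in $L^1$. The
gradients $Du_j$ are equi-integrable, and the Dunford--Pettis theorem shows
that $u_j\weakto u$ in $W^{1,1}$.
\end{proof}

\begin{lemma}
Lemma~\ref{lemweak} is in general false for $\eta=0$.
\end{lemma}

\begin{proof}
Let $\theta(t)=t+1/t-2$ and, for $\det F>0$,
\begin{equation*}
  W(F)=\sum_{i,k}|F_{ik}|+\min\{1,|F_{12}|\}+\theta(\det F)\,.
\end{equation*}
Then \eqref{eqgrowth} and \eqref{eqtheta} hold with $p=1$. The matrices
$F_t=\Id+t\,e_1\otimes e_2$, $t\ge0$, have energy $W(F_t)=n+t+\min\{1,t\}$.

We claim that $W^\qc(F_1)\le n+1$. Given $T>1$, let $h$ be a $1$-periodic
Lipschitz function with $h'=T-1$ on $(0,1/T)$ and $h'=-1$ on $(1/T,1)$. For
$\zeta\in C_c^\infty(B_1;[0,1])$ we test \eqref{eqWqc} with
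$\varphi(x)=F_1x+\eps\zeta(x)h(x_2/\eps)e_1$. Then
$D\varphi=F_{t(x)}+O(\eps)$ uniformly, where
$t(x)=1+\zeta(x)h'(x_2/\eps)\in[0,T]$. Letting $\eps\to0$ we find
\begin{equation*}
  W^\qc(F_1)\le n+1+\frac1T+\fint_{B_1}(1-\zeta)\,dx\,,
\end{equation*}
and the claim follows as $T\to\infty$ and $\zeta\uparrow1$.

Now let $u(x)=F_1x$, and suppose that $u_j\weakto u$ in $W^{1,1}$ with
$\limsup_jI[u_j]\le I^*[u]\le(n+1)|\Omega|$. By weak lower semicontinuity, the
first term of $W$ alone contributes at least $(n+1)|\Omega|$ in the limit.
Therefore $(Du_j)_{12}\to0$ in measure. This sequence is equi-integrable, so it
tends to zero in $L^1$, which contradicts $(Du_j)_{12}\weakto1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AcerbiFusco}
E.~Acerbi and N.~Fusco, Semicontinuity problems in the calculus of variations,
\emph{Arch. Ration. Mech. Anal.} 86 (1984), 125--145.

\bibitem{Ball1977}
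J.~M. Ball, Convexity conditions and existence theorems in nonlinear
elasticity, \emph{Arch. Ration. Mech. Anal.} 63 (1977), 337--403.

\bibitem{Ball1981}
J.~M. Ball, Global invertibility of Sobolev functions and the interpenetration
of matter, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 88 (1981), 315--328.

\bibitem{BPVS}
P.~Bousquet, A.~C. Ponce and J.~Van Schaftingen, Generic topological screening
and approximation of Sobolev maps, arXiv:2501.18149.

\bibitem{BrezisLi}
H.~Brezis and Y.~Li, Topology and Sobolev spaces, \emph{J. Funct. Anal.} 183
(2001), 321--369.

\bibitem{CicaleseFusco}
M.~Cicalese and N.~Fusco, A note on relaxation with constraints on the
determinant, \emph{ESAIM Control Optim. Calc. Var.} 25 (2019), article 41.

\bibitem{Conti}
S.~Conti, Quasiconvex functions incorporating volumetric constraints are
rank-one convex, \emph{J. Math. Pures Appl.} 90 (2008), 15--30.

\bibitem{CD}
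S.~Conti and G.~Dolzmann, On the theory of relaxation in nonlinear elasticity
with constraints on the determinant, \emph{Arch. Ration. Mech. Anal.} 217
(2015), 413--437. Statements are numbered as in arXiv:1403.5779.

\bibitem{Dacorogna}
B.~Dacorogna, \emph{Direct methods in the calculus of variations}, 2nd ed.,
Springer, 2008.

\bibitem{FedererFleming}
H.~Federer and W.~H. Fleming, Normal and integral currents, \emph{Ann. of
Math.} 72 (1960), 458--520.

\bibitem{Fonseca}
I.~Fonseca, The lower quasiconvex envelope of the stored energy function for an
elastic crystal, \emph{J. Math. Pures Appl.} 67 (1988), 175--195.

\bibitem{MoraCorralOliva}
C.~Mora-Corral and M.~Oliva, Relaxation of nonlinear elastic energies involving
deformed configuration and applications to nematic elastomers,
arXiv:1706.09653.

\bibitem{Morrey}
C.~B. Morrey, Quasi-convexity and the lower semicontinuity of multiple
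integrals, \emph{Pacific J. Math.} 2 (1952), 25--53.

\bibitem{Mueller}
S.~M\"uller, Higher integrability of determinants and weak convergence in
$L^1$, \emph{J. Reine Angew. Math.} 412 (1990), 20--34.

\bibitem{RufSchaffner}
M.~Ruf and M.~Sch\"affner, Upper bounds for the homogenization problem in
nonlinear elasticity: the incompressible case, arXiv:2405.12877.

\bibitem{ScillaStroffolini}
G.~Scilla and B.~Stroffolini, Relaxation of nonlinear elastic energies related
to Orlicz--Sobolev nematic elastomers, arXiv:1906.05713.

\bibitem{Serrin}
J.~Serrin, On the definition and properties of certain variational integrals,
\emph{Trans. Amer. Math. Soc.} 101 (1961), 139--167.

\bibitem{White}
B.~White, Homotopy classes in Sobolev spaces and the existence of energy
minimizing maps, \emph{Acta Math.} 160 (1988), 1--17.

\bibitem{Ziemer}
W.~P. Ziemer, \emph{Weakly differentiable functions}, Springer, 1989.

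\end{thebibliography}
\end{document}
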